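\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{An obstruction to criticality in loop and RSOS models with loop weight $n>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider planar loop models whose local weights are non-negative and generated by reflections, but otherwise arbitrary. They include the honeycomb O($n$) model, and Potts and RSOS models on lattices of square or hexagonal symmetry. For every loop weight $n>2$ we prove an inequality between partition functions on two tori of size $L$ and equal area. It shows that configurations with trivial topology and a macroscopic loop have probability $O(1/\log L)$, unless the ratio of the two partition functions diverges. This excludes a critical point with finite central charge and macroscopic loops. For the O($n$) model with edge weight $x<n^{-1/2}$ no assumption on the ratio is needed, and we prove exponential decay of loop sizes for all $n>2$.
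\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The O($n$) model on the honeycomb lattice \cite{DMNS,Nienhuis} is a gas of disjoint loops, with partition function
\begin{equation}
 Z_{{\rm O}(n)}=\sum_\omega x^{|\omega|}\,n^{\ell(\omega)} .
 \label{On}
\end{equation}
Here $|\omega|$ is the number of occupied edges and $\ell(\omega)$ the number of loops.

It belongs to a much larger family. Take a triangle, either equilateral or right-angled and isosceles, and tile the plane by reflecting it repeatedly in its sides. We call the lines of this tiling \emph{mirrors}. Mark finitely many points on the sides, away from the corners. A state of the triangle is a set of disjoint arcs joining some of the marked points in pairs. Arcs are drawn smoothly and meet the sides at right angles. Give each state an arbitrary weight $\rho\ge0$, and give the other tiles the mirror images of these weights. A configuration $\omega$ is a choice of states that agree along the sides, so that the arcs form loops. On a torus we set
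\begin{equation}
 Z=\sum_\omega \rho(\omega)\,n^{\ell_0(\omega)}\,w(\omega),
 \label{Z}
\end{equation}
where $\rho(\omega)$ is the product of the tile weights and $\ell_0$ counts contractible loops. Let $k$ be the number of non-contractible loops. Of the topological factor $w\ge0$ we require only that, for some constant $w_0$,
\begin{equation}
 w(\omega)\ge n^{k}\ \mbox{ if $k$ is even},\qquad
 w(\omega)\le w_0\ \mbox{ if $k=0$}.
 \label{w}
\end{equation}

Eq.~(\ref{On}) is the case of an equilateral tile with one marked point per side and $w=n^k$. The ferromagnetic $Q$-state Potts model on a planar lattice invariant under the reflections is another case, with $n=Q^{1/2}$ \cite{BKW}. One splits edges lying on a mirror in parallel, and edges crossing a mirror in series. Then $w=n^k$, with an extra factor $Q$ if a cluster wraps around both directions \cite{RJ}. Finally, Pasquier's construction \cite{Pasquier} turns any set of tile weights into an RSOS model on any finite connected graph. In that case $n$ is the largest eigenvalue of the incidence matrix $\mathcal G$, and $w={\rm Tr}\,\mathcal G^k$. The graphs with $n\le2$ are the ADE diagrams and their affine extensions.

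For $n\le2$ such models have critical points with loops on all scales, described by the Coulomb gas \cite{Nienhuis,FSZ}. For $n>2$ it is generally believed that no choice of positive local weights produces macroscopic loops. The published proofs concern special cases. For the Potts model on the square lattice and on isoradial graphs, the transition is of first order when $Q>4$ \cite{Baxter,DGHMT,DLM,RS}. These proofs use integrability or exact self-duality. For the O($n$) model, loop sizes decay exponentially when $n$ is very large \cite{DPSS}, and when $x<3^{-1/2}+\epsilon(n)$ \cite{GM}. In contrast, $n=2$ has macroscopic loops for $2^{-1/2}\le x\le1$ \cite{DGPS,GL}.

In this paper we find an obstruction that applies to every $n>2$ and all tile weights. It involves two tori. Put
\begin{equation}
\begin{array}{llll}
 \mbox{tile with corners }(0,0),(1,0),(\frac12,\frac{\sqrt3}2): &
 v=(0,\sqrt3), & d=(\frac32,\frac{\sqrt3}2), & \alpha=4,\\[2pt]
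 \mbox{tile with corners }(0,0),(1,0),(1,1): &
 v=(0,2), & d=(2,2), & \alpha=2 .
\end{array}
\end{equation}
Each of $v$ and $d$ is normal to a family of mirrors. Translation by it is the product of the reflections in two consecutive mirrors of that family. Set
\begin{equation}
 \beta=\alpha-1,\qquad e=\alpha d-2v,\qquad f=e-\beta d .
\end{equation}
Then $e\perp v$, $f\perp d$ and $\alpha f=e-2\beta v$. Let $\mathbb T$ be the torus with periods $Le$ and $2\beta Lv$, and $\mathbb T'$ the torus with periods $\alpha Lf$ and $\beta Ld$. They are rectangular, of fixed shapes and of equal area. Denote their partition functions (\ref{Z}) by $Z$ and $Z'$. We assume $Z>0$ and write ${\rm P}$ for probability on $\mathbb T$.

Let $E_\delta$ be the event that $k=0$ and some loop surrounds a disc of radius $\delta L$. Our main result is the following.

\medskip\noindent
{\bf Theorem 1.} {\it There is an absolute constant $C$ such that, for all $n>2$, all tile weights, $L\ge2$ and $0<\delta\le1$,}
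\begin{equation}
 {\rm P}(E_\delta)\le \frac{C\,w_0}{\delta^4}
 \left(\frac{n^2}{n^2-4}\right)^{3/2}\frac{1+Z'/Z}{\log L}.
 \label{main}
\end{equation}

The bulk free energy cancels in $Z'/Z$. At a critical point described by a conformal field theory, what remains is a ratio of two values of the modular invariant partition function \cite{Cardy,FSZ}, and is therefore bounded. Eq.~(\ref{main}) shows that such a point has no macroscopic loops, in the sense that ${\rm P}(E_\delta)\to0$ for every $\delta$. It is enough that $Z'/Z=o(\log L)$. We do not prove this last property from the microscopic weights. For part of the O($n$) phase diagram we can do without it.

\medskip\noindent
{\bf Theorem 2.} {\it Let $n>2$ and $0<x<n^{-1/2}$. In the translation invariant Gibbs measure of the model (\ref{On}), the probability that the origin is surrounded by a loop of diameter at least $R$ decays exponentially in $R$.}
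\medskip

Theorem 2 is new for $n<3$. As $n\downarrow2$ its range extends up to the critical point $x=2^{-1/2}$ of the O(2) model.

In section~\ref{sec2} we rewrite the loop model as an RSOS model on $\mathbb Z$ with a bounded order parameter, and introduce its twisted sectors and transfer matrices. The height weights are Pasquier's. The $Z_2$ twist, and the fact that it fixes the height of a cluster wrapping around both directions, come from Richard and Jacobsen \cite{RJ}. The drift of the heights for $n>2$ was exploited in a different way by Ray and Spinka \cite{RS}.

Section~\ref{sec3} contains the proofs. They rest on infrared bounds in the tradition of Refs.~\cite{FSS,DLS}. Comparing different scales by means of oblique mirrors is an idea we take from the sliding-scale bound of Aizenman and Duminil-Copin \cite{ADC}; see also Ref.~\cite{DKLM} for spectral methods applied to heights. The proof of Theorem 1 is self-contained and uses neither integrability nor the FKG inequality. In section~\ref{sec4} we discuss the meaning and the limits of the results.

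\section{Heights and transfer matrices}
\label{sec2}

Write $n=2\cosh\lambda$ with $\lambda>0$, and for $h\in\mathbb Z$ put
\begin{equation}
 S_h=\cosh\lambda h,\qquad u_h=\tanh\lambda h .
\end{equation}
Since $S_{h-1}+S_{h+1}=nS_h$, the numbers
\begin{equation}
 \pi(h,h\pm1)=\frac{S_{h\pm1}}{nS_h}
 \label{chain}
\end{equation}
are the transition probabilities of a Markov chain. The function $\sinh\lambda h$ obeys the same recursion as $S_h$, so $u_h$ is a \emph{bounded martingale} for this chain. The whole argument rests on this property, which has no analogue for $n\le2$.

Lift a configuration $\omega$ to the plane. A height function assigns an integer $h$ to each region between the loops, changing by $\pm1$ across every loop. An arc that turns to the left by a total angle $\theta$ is given the factor $(S_{\rm left}/S_{\rm right})^{\theta/2\pi}$. This does not depend on the direction in which the arc is traversed. It is invariant under reflections and under $h\to-h$. The weight of $(\omega,h)$ is $\rho(\omega)$ times the factors of all arcs on the torus.

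A contractible loop turns by $2\pi$ and collects $S_{\rm in}/S_{\rm out}$. A non-contractible loop has total turning zero and collects $1$. Call a region \emph{non-trivial} if it is not inside a contractible loop. Fix $\omega$ and the heights of the non-trivial regions, and sum over the other heights from the innermost loops outwards. The result is $\rho(\omega)n^{\ell_0}$. After normalisation, the height makes a step of the chain (\ref{chain}) each time a contractible loop is entered, and disjoint loops make conditionally independent steps.

For $\sigma=\pm$ we impose the twisted boundary conditions
\begin{equation}
\begin{array}{lll}
 \mbox{on }\mathbb T: & h(z+Le)=h(z), & h(z+2\beta Lv)=\sigma h(z),\\
 \mbox{on }\mathbb T': & h(z+\beta Ld)=h(z), & h(z+\alpha Lf)=\sigma h(z).
\end{array}
\end{equation}
We also restrict to $|h|\le H$, where $H$ is the number of marked points on the torus. This makes all sums finite. It removes no height function that vanishes somewhere.

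Let $\nu_\sigma[F]$ be the unnormalised weighted sum of $F$ on $\mathbb T$. Put $\nu=\nu_++\nu_-$ and $\|F\|^2=\nu[F^2]$, and define $\nu'$ on $\mathbb T'$ likewise. These measures are invariant under translation by $v$ and $d$. For a tile corner $z$ we write $u(z)=u_{h(z)}$.

We need two transfer matrices. First cut $\mathbb T$ along the mirrors normal to $v$. The heights along a mirror determine which of its marked points are used, and serve as states. If $B$ is the matrix of one strip, the next strip is its mirror image and has matrix $B^{\rm t}$. So the matrix that advances by $v$,
\begin{equation}
 T=BB^{\rm t},
\end{equation}
is symmetric and positive semi-definite. It commutes with the involution $J:h\to-h$. Since the two twists are summed, $\nu$ is computed by the trace of $(1+J)T^{2\beta L}$ with insertions.

Next cut along the mirrors normal to $d$. Because $\alpha Lf=Le-2\beta Lv$, the states obey $h(z+\alpha Lf)=\sigma h(z)$ on \emph{both} tori. Let $T'$ be the matrix that advances by $d$, acting on the direct sum of the two sectors. It is again positive semi-definite. It commutes with the permutation matrix $P$ that shifts a state by $f$. Put $b=\beta L$. As $Le=bd+Lf$, the two tori differ only in how the trace is closed:
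\begin{equation}
 \nu[1]={\rm Tr}\,\big(P^{L}T'^{\,b}\big),\qquad
 \nu'[1]={\rm Tr}\,T'^{\,b},
 \label{traces}
\end{equation}
and the same holds with insertions.

\section{Inequalities between partition functions}
\label{sec3}

The idea is as follows. Because $u$ is bounded, its fluctuations on blocks of size $r$ must be small for some $r\ll L$. Positivity of $T$ and $T'$ then forces the fluctuations at scale $L$ to be small too. A macroscopic loop in the twisted sector would make them large.

Until section~\ref{secOn}, $C$ denotes absolute constants and
\begin{equation}
 M=(Z+Z')\coth\lambda .
\end{equation}

\subsection{Mean square differences}

We first show that for any two corners $z,z'$
\begin{equation}
 \|u(z)-u(z')\|^2\le34M,\qquad
 \nu'\big[(u(z)-u(z'))^2\big]\le34M .
 \label{total}
\end{equation}
The argument is the same on both tori, and goes configuration by configuration. The cutoff $H$ may be dropped, since this only adds non-negative terms.

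If $k=0$ there is one non-trivial region, which wraps around both directions. If $k>0$ there are $k$ annular ones. Their heights are specified by one height $h_0$ and the signs of the $k$ steps met in going across the annuli.

Consider the twisted sector. If $k=0$, the non-trivial region has height $h_0=-h_0=0$. If $k>0$ and the annuli wind through the twist an odd number of times, they would all have height $0$, which is impossible. Otherwise the $k$ steps must lead from $h_0$ to $-h_0$. Then $k$ is even, and the signs determine $h_0$. In every case there are at most $2^k\le n^k$ possibilities. Since $|u|\le1$, Eq.~(\ref{w}) shows that this sector contributes at most $4Z$, or $4Z'$.

In the untwisted sector $k$ is again even, but $h_0$ runs over $\mathbb Z$. Let $h^*(z)$ be the height just outside the outermost contractible loop around $z$, or $h(z)$ if there is no such loop. Put $u^*(z)=u_{h^*(z)}$. By the martingale property, the conditional mean of $(u(z)-u^*(z))^2$ is at most $1-u^*(z)^2$. Summing over $h_0$ and the signs gives at most
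\begin{equation}
 2^k\sum_{h\in\mathbb Z}\cosh^{-2}\lambda h\le2^k(1+2/\lambda)\le3n^k\coth\lambda .
 \label{depth}
\end{equation}
Next, $h^*(z')-h^*(z)$ is a sum $j$ of some of the $k$ signs. As $u_h$ increases from $-1$ to $1$, we have $\sum_h(u_{h+j}-u_h)^2\le4|j|$. The mean of $|j|$ over all $2^k$ sign sequences is at most $\sqrt k$. So $(u^*(z)-u^*(z'))^2$ sums to at most
\begin{equation}
 4\sqrt k\,2^k\le4n^k\coth\lambda ,
 \label{annuli}
\end{equation}
where we used $\cosh^{2k}\lambda\ge k\sinh^2\lambda$.

Write $u(z)-u(z')$ as a sum of three differences, passing through $u^*(z)$ and $u^*(z')$. Eqs.~(\ref{depth}) and (\ref{annuli}) bound the sum of its square by $3(3+4+3)n^k\coth\lambda$. This proves Eq.~(\ref{total}).

\subsection{Concavity along the first axis}

Fix $1\le m\le L$ and define
\begin{equation}
 U_t=\sum_{a=0}^{m-1}u(ae+2tv),\qquad D(t)=\|U_t-U_0\|^2 .
\end{equation}
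Every $U_t$ is represented by the same diagonal matrix $U$, and $U^2$ commutes with $J$. Choose a real orthonormal basis in which $J$ and $T$ are diagonal, with $T$ having eigenvalues $\Lambda_i\ge0$. For $0\le t\le b$,
\begin{equation}
 D(t)=4\sum_{i:\,J_{ii}=1}\ \sum_l U_{il}^2
 \left(\Lambda_i^{2b}-\Lambda_i^{2b-2t}\Lambda_l^{2t}\right).
\end{equation}
Hence $D$ is concave on $\{0,\dots,b\}$, and $D(0)=0$.

The slope of $D$ is controlled by a smoothed increment. For $2r\le b$ let
\begin{equation}
 Y_r=\frac1r\sum_{t=0}^{r-1}(U_{t+r}-U_t)
 =\sum_{t=0}^{2r-1}\kappa_t\,(U_{t+1}-U_t),
\end{equation}
which defines the coefficients $\kappa_t$. They sum to $r$, so $\sum_t\kappa_t^2\ge r/2$. For $l\ge1$ we have
\begin{equation}
 \nu\big[(U_{t+1}-U_t)(U_{t+l+1}-U_{t+l})\big]=-\tfrac12c_l,\qquad
 c_l=2D(l)-D(l-1)-D(l+1)\ge0 .
\end{equation}
Since $\sum_t\kappa_t\kappa_{t+l}\le\sum_t\kappa_t^2$, it follows that
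\begin{equation}
 \|Y_r\|^2\ge\Big(D(1)-\sum_{l=1}^{2r-1}c_l\Big)\sum_t\kappa_t^2
 =\big(D(2r)-D(2r-1)\big)\sum_t\kappa_t^2 .
\end{equation}
Thus the slope of $D$ beyond $2r$ is at most $2\|Y_r\|^2/r$. Also $D(2r)\le2rD(1)$ and $D(1)=\|Y_1\|^2$. Therefore
\begin{equation}
 D(b)\le2r\|Y_1\|^2+\frac{2b}{r}\,\|Y_r\|^2 .
 \label{slide}
\end{equation}

\subsection{Correlations across the oblique mirrors}

To estimate $Y_r$ we need to know that increments far apart along a row are weakly correlated. This is where the second torus enters.

Choose an orthonormal basis in which $T'$ and $P$ are diagonal, and now let $\Lambda_i\ge0$ be the eigenvalues of $T'$. Let $A$ be the matrix representing $u(0)$. For $0\le j\le b$,
\begin{equation}
 G(j)\equiv\nu'\big[(u(jd)-u(0))^2\big]
 =2\sum_{i,l}|A_{il}|^2\left(\Lambda_i^{b}-\Lambda_i^{b-j}\Lambda_l^{j}\right).
 \label{G}
\end{equation}
So $G$ is concave and $G(j)=G(b-j)$. In particular $G$ is non-decreasing on $[0,b/2]$.

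Let $z,z'$ be integer combinations of $d$ and $f$, and let $j$ be the coefficient of $d$ in $z'-z$. We claim that for $s\le j\le b-s$
\begin{equation}
 \Big|\nu\big[(u(z+sd)-u(z))(u(z'+sd)-u(z'))\big]\Big|
 \le G(j)-\tfrac12G(j+s)-\tfrac12G(j-s).
 \label{oblique}
\end{equation}
Indeed, by Eq.~(\ref{traces}) the quantity inside the modulus is
\begin{equation}
 {\rm Tr}\,\Big(P^L\,[T'^{\,s},A_1]\,T'^{\,j-s}\,[T'^{\,s},A_2]\,T'^{\,b-j-s}\Big),
\end{equation}
where $A_1,A_2$ are conjugates of $A$ by powers of $P$. The eigenvalues of $P$ have modulus one, so the matrix elements of $A_1,A_2$ have the same moduli as those of $A$. The modulus of the trace is thus at most
\begin{equation}
 \sum_{i,l}|A_{il}|^2\,(\Lambda_i^s-\Lambda_l^s)^2\,\Lambda_l^{j-s}\Lambda_i^{b-j-s}.
\end{equation}
By Eq.~(\ref{G}) this equals the right-hand side of Eq.~(\ref{oblique}), which is in particular non-negative.

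\subsection{Choice of an intermediate scale}

Suppose $L\ge1024$, and let $r\le\sqrt L$ be a power of two, so that $32r\le L$. Put $p=\alpha d=e+2v$. Introduce the block $\mathcal B_r=\{ie+i'p:0\le i,i'<r\}$ and the block increment
\begin{equation}
 g_r(z)=\frac1{r^2}\sum_{y\in\mathcal B_r}\big(u(z+y+rp)-u(z+y)\big).
\end{equation}
Let $X_r=\sum_{a=0}^{m-1}g_r(ae)$. By translation invariance,
\begin{equation}
 \|X_r\|^2\le L\sum_{a=0}^{L-1}\big|\nu[g_r(0)g_r(ae)]\big| .
\end{equation}

There are at most $24r$ terms with $a<12r$ or $a>L-12r$. Each is at most $\|g_r(0)\|^2$.

For the other terms we use Eq.~(\ref{oblique}) with $s=\alpha r\le4r$. Since $ie+i'p=(\beta i+\alpha i')d+if$, a pair of points $y,y'\in\mathcal B_r$ gives $j=\beta a+\Delta$, where $\Delta$ depends only on the pair and $|\Delta|<7r$. As $a$ varies, $j$ takes distinct values in $[5r,b-5r]$. The sum of the right-hand side of Eq.~(\ref{oblique}) over that whole interval telescopes. Using $G(j)=G(b-j)$, it equals
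\begin{equation}
 \sum_{j=5r}^{5r+s-1}\big(G(j)-G(j-s)\big)\le4r\big(G(16r)-G(r)\big).
\end{equation}
Averaging over $y,y'$ we obtain
\begin{equation}
 \|X_r\|^2\le Lr\,\eta_r,\qquad
 \eta_r=24\|g_r(0)\|^2+4\big(G(16r)-G(r)\big).
 \label{X}
\end{equation}

We now show that
\begin{equation}
 \sum_r\eta_r\le CM,
 \label{sumeta}
\end{equation}
the sum being over powers of two up to $\sqrt L$. The terms containing $G$ telescope, and are bounded by Eq.~(\ref{total}). For the others let
\begin{equation}
 \Phi(r)=\frac1{r^4}\sum_{y,y'\in\mathcal B_r}\|u(y)-u(y')\|^2\le34M .
\end{equation}
The block $\mathcal B_{2r}$ consists of four translates of $\mathcal B_r$. Let $\bar u_1,\dots,\bar u_4$ be the averages of $u$ over them. Splitting the variance into its parts within and between the four blocks gives
\begin{equation}
 \Phi(2r)=\Phi(r)+\frac1{16}\sum_{i,l=1}^4\|\bar u_i-\bar u_l\|^2
 \ge\Phi(r)+\frac14\|g_r(0)\|^2 ,
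\end{equation}
because four of the ordered pairs of blocks differ by $\pm rp$. Summing over $r$ completes the proof of Eq.~(\ref{sumeta}).

It remains to compare $X_r$ with $Y_r$. For $y=ie+i'p=(i+i')e+2i'v$,
\begin{equation}
 \sum_{a=0}^{m-1}u(ae+y)=U_{i'}
 +\sum_{l=0}^{i+i'-1}\Big(u\big((m+l)e+2i'v\big)-u\big(le+2i'v\big)\Big).
\end{equation}
For the points $y$ that occur in $X_r$, the last sum has fewer than $3r$ terms. Eq.~(\ref{total}) then gives $\|X_r-Y_r\|^2\le Cr^2M$. With Eq.~(\ref{X}),
\begin{equation}
 \|Y_r\|^2\le2Lr\,\eta_r+Cr^2M .
\end{equation}

In particular $\|Y_1\|^2\le CLM$. The sum (\ref{sumeta}) has at least $\frac12\log_2L$ non-negative terms, so some $r\le\sqrt L$ has $\eta_r\le CM/\log L$. Inserting this $r$ in Eq.~(\ref{slide}), we find
\begin{equation}
 D(b)\le\frac{CL^2M}{\log L}.
 \label{upper}
\end{equation}

\subsection{Macroscopic loops in the twisted sector}

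We can now prove Theorem 1. The boundary conditions give $U_b=\sigma U_0$, and hence
\begin{equation}
 D(b)=4\,\nu_-[U_0^2].
\end{equation}

Let $F$ be the set of configurations with $k=0$ in which the segment from $0$ to $(m-1)e$ lies inside a loop. Take $\omega\in F$. In the twisted sector its non-trivial region has height $0$. The height just inside the outermost loop around the segment is therefore $\pm1$. Given this height, $U_0$ has mean $\pm m\tanh\lambda$, by the martingale property. So the mean of $U_0^2$ is at least $m^2\tanh^2\lambda$, and
\begin{equation}
 D(b)\ge4m^2\tanh^2\lambda\sum_{\omega\in F}\rho(\omega)n^{\ell_0(\omega)}
 \ge\frac{4m^2\tanh^2\lambda}{w_0}\,Z\,{\rm P}(F).
\end{equation}
Comparing with Eq.~(\ref{upper}),
\begin{equation}
 {\rm P}(F)\le Cw_0\coth^3\lambda\,\Big(\frac Lm\Big)^2\,\frac{1+Z'/Z}{\log L}.
 \label{segment}
\end{equation}
The same bound holds for each translate of the segment by a combination of $e$ and $v$, since the weight $\rho\,n^{\ell_0}$ is translation invariant.

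Suppose $\delta L\ge8$ and take $m=\lceil\delta L/24\rceil$. Every disc of radius $\delta L$ contains a translate of the segment by a vector of the lattice generated by $me$ and $mv$. At most $C\delta^{-2}$ such translates are needed for the whole torus. Summing Eq.~(\ref{segment}) over them gives Eq.~(\ref{main}), because $\coth\lambda=n/\sqrt{n^2-4}$. If $L<1024$ or $\delta L<8$, Eq.~(\ref{main}) holds trivially for a large enough $C$. Theorem 1 is proved.

\subsection{The O($n$) model with $nx^2<1$}
\label{secOn}

We turn to Theorem 2. Constants may now depend on $n$ and $x$. The faces of the honeycomb lattice are the sites of a triangular lattice, and we write $\mathcal D_R$ for a ball of radius $R$ in the latter. We use two results of Duminil-Copin, Glazman, Peled and Spinka \cite{DGPS}, valid for $n\ge1$ and $nx^2\le1$.

\begin{enumerate}
\item In a finite domain with empty boundary conditions, regard the loops as domain walls of $\pm$ spins on the faces, with $+$ outside. These spins satisfy the FKG inequality.
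\item The translation invariant Gibbs measure is unique, and one of two alternatives holds. Either the exponential decay stated in Theorem 2 holds, or there is $c>0$ with the following property. For every $R>1$ and every configuration outside $\mathcal D_{2R}$, the conditional probability that a loop in $\mathcal D_{2R}\setminus\mathcal D_R$ surrounds $\mathcal D_R$ is at least $c$.
\end{enumerate}

We assume the second alternative and derive a contradiction.

Place the sites at $(i/2,j\sqrt3/2)$ with $i+j$ even. Consider the strip $0\le j\le W$, with $W$ even and large. Take a long finite piece of it with heights $0$ on the boundary, and let its length tend to infinity. By section~\ref{sec2}, the loops follow the O($n$) model with empty boundary conditions, and the heights follow the chain (\ref{chain}) started from $0$. A triangle with equal heights has weight $1$. A triangle with heights $(h,h,h')$, $|h-h'|=1$, has weight $x(S_{h'}/S_h)^{1/6}$.

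We transfer along the strip. A state is a zigzag of heights $h_0,\dots,h_W$, with $h_0=h_W=0$ and $|h_j-h_{j+1}|\le1$. The two triangles sharing a horizontal edge in row $j$ form a symmetric matrix $V_j$. It changes $h_j$ and is diagonal in the other heights. The matrices $V_0$ and $V_W$ contain one triangle each, and are diagonal and positive.

The condition $nx^2<1$ makes every $V_j$ positive definite. To see this, consider its blocks. If $h_{j-1}=h_{j+1}=h$, put $t_\pm=S_{h\pm1}/S_h$. Order the values of $h_j$ as $h,h+1,h-1$, and divide the last two rows and columns by $xt_\pm^{-1/6}$. The block becomes
\begin{equation}
 \begin{pmatrix}1&x\sqrt{t_+}&x\sqrt{t_-}\\ x\sqrt{t_+}&1&0\\ x\sqrt{t_-}&0&1\end{pmatrix},
\end{equation}
with eigenvalues $1$ and $1\pm x\sqrt n$. If $|h_{j-1}-h_{j+1}|=1$, the block is of size two, with positive diagonal and determinant $x^2-x^4$. In the remaining case it is a positive number. Ratios of neighbouring $S_h$ lie in $[{\rm e}^{-\lambda},{\rm e}^{\lambda}]$, so $V_j$ and $V_j^{-1}$ are uniformly bounded.

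Let $V_{\rm o}$ and $V_{\rm e}$ be the products of the $V_j$ over odd and over even $j$. The factors within each product commute. The matrix
\begin{equation}
 T=V_{\rm e}^{1/2}V_{\rm o}V_{\rm e}^{1/2}
\end{equation}
is positive definite, and is similar to the primitive non-negative matrix $V_{\rm o}V_{\rm e}$. Let $\Lambda$ be its largest eigenvalue and $\Omega$ the corresponding unit eigenvector.

Put $R=\lfloor W/20\rfloor$ and let $I$ be the set of odd $j$ with $|j-W/2|\le R/2$. The matrix $U=\sum_{j\in I}u_{h_j}$ commutes with $V_{\rm e}$. Let $U_t$ be the corresponding observable in the column at horizontal distance $t$ from a reference column, and write $\langle\cdot\rangle$ for expectation in the infinite strip. Then
\begin{equation}
 D(t)\equiv\big\langle(U_t-U_0)^2\big\rangle
 =2\big(U\Omega,(1-\Lambda^{-t}T^t)\,U\Omega\big)\le t\,D(1).
 \label{Dstrip}
\end{equation}

We bound $D(1)$ by a double commutator, as in Ref.~\cite{DLS}. For $j\in I$ define
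\begin{equation}
 K_j=V_j^{-1/2}[u_{h_j},V_j]V_j^{-1/2},\qquad
 N_j=V_j^{-1/2}\big[u_{h_j},[u_{h_j},V_j]\big]V_j^{-1/2},
\end{equation}
and the unit vector $\psi=\Lambda^{-1/2}V_{\rm o}^{1/2}V_{\rm e}^{1/2}\Omega$. Expanding $D(1)=\Lambda^{-1}(\Omega,[U,[U,T]]\Omega)$ gives
\begin{equation}
 D(1)=\sum_{j\in I}\big(\psi,(N_j-K_j^2)\psi\big)
 +\Big(\psi,\big(\textstyle\sum_{j\in I}K_j\big)^2\psi\Big).
\end{equation}
The $K_j$ are real and antisymmetric, so the last term is non-positive. The matrix $N_j-K_j^2$ is block diagonal in the even heights. On each block its norm is at most $C\varepsilon(h_{j-1})^2$, where $\varepsilon(h)=\max_\pm|u_{h\pm1}-u_h|$. Functions of the even heights commute with $V_{\rm o}$, so their mean in $\psi$ is their expectation in the strip. Hence
\begin{equation}
 D(1)\le C\sum_{j\in I}\big\langle\varepsilon(h_{j-1})^2\big\rangle .
 \label{fsum}
\end{equation}

The sites in Eq.~(\ref{fsum}) are at distance at least $W/3$ from the boundary. Apply the second alternative in disjoint annuli around such a site, from the outside inwards. It shows that the number of loops surrounding the site tends to infinity in probability as $W\to\infty$, uniformly in the site. The chain (\ref{chain}) started from $0$ is the equal mixture of two walks with drifts $\pm\tanh\lambda$, and $\varepsilon(h)\to0$ as $|h|\to\infty$. So $D(1)=o(W)$, and Eq.~(\ref{Dstrip}) gives
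\begin{equation}
 D(3W)=o(W^2).
 \label{small}
\end{equation}

We finally show that $D(3W)\ge c'W^2$ for some $c'>0$. Choose a slanted lattice row crossing the strip between horizontal positions $W$ and $2W$. Along it place a bounded number of centres, $\lfloor3R/2\rfloor$ apart, starting below the strip and ending above it. Consider for a moment a larger domain containing the balls $\mathcal D_{2R}$ around these centres. Each annulus contains a loop, and hence a circuit of $+$ spins next to it, with probability at least $c$. By the FKG inequality all these circuits occur together with probability bounded below. This remains true if we condition the spins outside our piece of the strip to be $+$, which restores the original measure.

Consecutive circuits intersect, since their interiors overlap and neither can contain the other. So with probability bounded below, a path of $+$ spins joins the two sides of the strip and separates the columns $0$ and $3W$. The existence of such a path, near the slanted row, is decided by the loop edges there. Given it, the second alternative provides with probability at least $c$ a loop surrounding the sites $I$ of column $0$. No loop crosses the path. Hence the outermost loop around these sites surrounds no site of column $3W$.

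Given the loops, $U_{3W}-U_0$ is a sum of orthogonal martingale increments, one for each loop. The increment belonging to that outermost loop is $\pm|I|\tanh\lambda$. Thus $D(3W)\ge c'W^2$, contradicting Eq.~(\ref{small}). Theorem 2 is proved.

\section{Discussion}
\label{sec4}

We have shown that a loop weight $n>2$ is incompatible with the simultaneous presence of macroscopic loops and of ordinary finite-size scaling on the torus. The statement, Eq.~(\ref{main}), holds for all non-negative tile weights, with a constant that does not depend on them. In particular it covers the honeycomb O($n$) model at every $x>0$, and Potts models with any amount of dilution that can be encoded in the tiles.

For RSOS models it gives a converse to Pasquier's construction. If a graph is neither an ADE diagram nor an affine one, its largest eigenvalue exceeds $2$. No tuning of the tile weights can then produce a conformal critical point with macroscopic domain walls.

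Some condition on $n$ is necessary. At $n=x=1$ the model (\ref{On}) has $Z=Z'$, and in the homologically trivial sector its loops are the hulls of critical site percolation. The Russo--Seymour--Welsh estimates then keep ${\rm P}(E_\delta)$ away from zero for small $\delta$.

Theorem 1 does not forbid other degrees of freedom from being critical. The O($n$) model with $n>2$ is expected to have a transition of the hard-hexagon type \cite{GBW}. Eq.~(\ref{main}) implies that the loops are not macroscopic there if that transition is conformal.

The dependence on $n$ is also of interest. Just above $n=2$ the loops can look critical over many scales, a behaviour attributed to nearby complex fixed points \cite{GRZ}. By Eq.~(\ref{main}), a torus on which ${\rm P}(E_\delta)$ and $Z'/Z$ are both of order one must satisfy $\log L=O\big((n-2)^{-3/2}\big)$, whatever the weights. The exponent is presumably not optimal. For the square-lattice Potts model the logarithm of the correlation length grows as $(n-2)^{-1/2}$ \cite{DGHMT}.

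Our results stop short of the full conjecture that loop sizes decay exponentially for all $n>2$ and all $x$ \cite{PS}. Outside the range of Theorem 2, two things are missing. First, we have not excluded that $Z'/Z$ grows at least as fast as $\log L$, which would correspond to an infinite effective central charge. Second, Theorem 1 concerns loops that enclose a macroscopic disc in the sector $k=0$. It says nothing about non-contractible loops, or about long loops with thin interiors. Proving the conjecture by this method would require an a priori bound on finite-size corrections, and a Russo--Seymour--Welsh theory that does not rely on the FKG inequality.

\end{document}
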